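\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\1{\mathbf{1}}
\def\Var{\textup{Var}}
\def\toP{\stackrel{P}{\longrightarrow}}

\begin{document}
\title{The site frequency spectrum of a spatial birth and death process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-.4in}
\begin{abstract}
Consider a population on $\Z^d$, $d\ge2$, that grows from one cell, in which cells give birth onto neighboring sites and can be killed or replaced by their neighbors. The Williams--Bjerknes model of tumor growth is a special case. We prove a law of large numbers for the site frequency spectrum of a sample of size $n$ taken at time $T$, when there are of order $T^d$ cells. For $d\ge3$ there is a transition when $n$ is of order $T^{d-1}$. Above it the spectrum is proportional to $1/k$, as for a population of constant size, rather than to the $1/(k(k-1))$ found for growth without spatial structure. At the transition it is an explicit mixture of logarithmic series. For $d=2$ the same results hold with logarithmic corrections. We also find the spectrum of the whole population. The main step is to show that the parts of the genealogical tree that follow the expanding boundary have negligible total length.
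\end{abstract}

\section{Introduction}

The mutations found in a sample from a population carry information about how the population has grown. A standard summary of this information is the site frequency spectrum, which records for each $k$ the number of mutations shared by exactly $k$ of the $n$ sampled individuals. Let $L^k_{n,T}$ be the total length of the branches that support exactly $k$ leaves in the genealogical tree of a sample taken at time $T$. If neutral mutations arrive at rate $\nu$ along every branch, then given the tree, the $k$th entry of the spectrum is Poisson with mean $\nu L^k_{n,T}$. We therefore study the lengths $L^k_{n,T}$.

Two shapes of the spectrum are familiar. For a population of constant size, $\E[L^k_{n,T}]$ is proportional to $1/k$ \cite{fu}. For a supercritical birth and death process, Durrett \cite{durrett} showed that it is asymptotically proportional to $1/(k(k-1))$ for $k\ge2$, and this inverse square law has been used to test for neutral evolution in tumors \cite{williams}. Schweinsberg and Shuai \cite{ss} proved central limit theorems for large samples from a birth and death process, with the first shape in the critical case and the second in the supercritical case. The spectrum of the whole population is studied in \cite{glf,glz}, and extensions to selection appear in \cite{afgl,afl}. In all of these branching models, cells do not compete for space.

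Much less is known when they do, as in a solid tumor. For planar growth without death, Fusco et al.\ \cite{fusco} predicted a spectrum proportional to $k^{-7/5}$ from KPZ scaling; see also \cite{epf}. Bal\'azs, Basu, and Bhattacharjee \cite{bbb} found the corresponding exponent for subtree sizes in exponential last passage percolation. Ganguly, Schweinsberg, and Shuai \cite{gss} proved a law of large numbers with this exponent for geodesics in the directed landscape, and Shuai \cite{shuai} treated coalescing Brownian motions. The authors of \cite{gss} point out that solid tumors call for a three-dimensional theory, and that planar KPZ models leave out cell death. Models with both features have been studied by simulation, for example in \cite{waclaw}.

In this paper we obtain exact asymptotics for a classical model with both features. To our knowledge, these are the first limit theorems for the site frequency spectrum of a population expanding on a lattice in three dimensions, or with cell death.

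\subsection{The model}

Fix $d\ge2$ and rates $\lambda>\mu\ge0$ and $\beta>0$. Each site of $\Z^d$ is vacant or holds one cell, and at time zero there is a single cell, at the origin. For each ordered pair $(x,y)$ of nearest neighbors, the following transitions occur.
\begin{enumerate}
\item (Growth) If $x$ is occupied and $y$ is vacant, then at rate $\lambda/(2d)$ the cell at $x$ gives birth onto $y$.
\item (Death) If $x$ is vacant and $y$ is occupied, then at rate $\mu/(2d)$ the cell at $y$ dies.
\item (Replacement) If both are occupied, then at rate $\beta/(2d)$ the cell at $y$ dies and a child of the cell at $x$ takes its place.
\end{enumerate}
When $\beta=\lambda$ and vacant sites are read as healthy cells, this is the tumor model of Williams and Bjerknes \cite{wb}. The case $\mu=0$, $\beta=\lambda$ is the competition model of Kordzakhia and Lalley \cite{kl}. Taking $\beta<\lambda$ makes cells in the interior divide more slowly than those at the edge.

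Let $\xi_t$ be the set of occupied sites at time $t$. This is a biased voter model, and it survives forever with probability $1-\mu/\lambda$. By the shape theorem of Bramson and Griffeath \cite{bg1,bg2} (see \cite{richardson,kesten} for $\mu=0$), there is a norm $\|\cdot\|$ on $\R^d$ such that almost surely on survival, for every $\epsilon>0$ and all large $t$,
\begin{equation}\label{shape}
\{x\in\Z^d:\|x\|\le(1-\epsilon)t\}\subseteq\xi_t\subseteq\{x\in\Z^d:\|x\|\le(1+\epsilon)t\}.
\end{equation}
Let $D=\{z\in\R^d:\|z\|<1\}$.

The sample may come from the whole population or from one region, as in a biopsy. Fix an open convex set $G\subseteq\R^d$ that meets $D$. The main example is $G=\R^d$. Let $v$ be the volume of $G\cap D$, and let $N_T=\#(\xi_T\cap TG)$, where $\#$ denotes cardinality. Then $N_T\sim vT^d$ almost surely on survival. Given a positive integer $n=n_T$, we sample $n\wedge N_T$ cells uniformly without replacement from $\xi_T\cap TG$ and trace their ancestral lines back to time zero. This defines $L^k_{n,T}$.

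Our limits are expressed in terms of
$$A=1-\|Z\|,\qquad\text{where $Z$ is uniformly distributed on $G\cap D$.}$$
Thus $AT$ is approximately the time since the population reached the location of a sampled cell. When $G=\R^d$, we have $\P(A>a)=(1-a)^d$ for $0\le a\le1$, whatever the norm may be. Define
\begin{equation}\label{Psi}
\Psi_k(\theta)=\frac1k\,\E\left[\left(\frac{\theta A}{1+\theta A}\right)^k\right]\quad\text{for }0\le\theta<\infty,\qquad\Psi_k(\infty)=\frac1k.
\end{equation}
Throughout, $\toP$ denotes convergence in probability as $T\to\infty$, conditional on survival.

\subsection{Three or more dimensions}

Let $\gamma_d$ be the probability that simple random walk on $\Z^d$ never returns to its starting point.

\begin{theorem}\label{thm3}
Let $d\ge3$, and let $k$ be a fixed positive integer. Assume that
$$\lim_{T\to\infty}\frac{n}{T^d}=0\qquad\text{and}\qquad\lim_{T\to\infty}\frac{\gamma_d\beta n}{vT^{d-1}}=\theta\in[0,\infty].$$
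Then
$$\frac{L^k_{n,T}}{N_T}\toP\frac{\Psi_k(\theta)}{\gamma_d\beta}.$$
If $\theta<\infty$, then the total length of the tree satisfies $N_T^{-1}\sum_{j\ge1}L^j_{n,T}\toP(\gamma_d\beta)^{-1}\E[\log(1+\theta A)]$.
\end{theorem}

\begin{remark}
When $T^{d-1}\ll n\ll T^d$, the limit is $1/(\gamma_d\beta k)$. Apart from the factor $\gamma_d\beta$, this is the limit found in \cite{ss} for the \emph{critical} birth and death process, although our population is supercritical. It does not involve $\lambda$ or $\mu$, and it holds however small $\beta>0$ is. On the other side of the transition, $\Psi_k(\theta)\sim\theta^k\E[A^k]/k$ as $\theta\to0$, so external branches dominate.
\end{remark}

\begin{remark}
If $G$ is a small ball, then $A$ is close to a constant $a$, and \eqref{Psi} is close to Fisher's logarithmic series \cite{fisher}. In that case $2\Psi_2/(\Psi_1-2\Psi_2)\approx\theta a\approx\gamma_d(n/N_T)\beta aT$. The numbers of singletons and doubletons, together with the sampling fraction, therefore give an estimate of the number $\beta aT$ of cell generations since the region was invaded. No knowledge of the mutation rate is needed.
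\end{remark}

\subsection{Two dimensions}

In the plane, random walk is recurrent, and the transition moves to samples of size of order $T\log T$.

\begin{theorem}\label{thm2}
Let $d=2$, and let $k$ be a fixed positive integer. Assume that
$$\lim_{T\to\infty}\frac{n}{T^2}=0\qquad\text{and}\qquad\lim_{T\to\infty}\frac{\pi\beta n}{vT\log(T^2/n)}=\theta\in[0,\infty].$$
Then
$$\frac{L^k_{n,T}}{N_T\log(T^2/n)}\toP\frac{\Psi_k(\theta)}{\pi\beta}.$$
\end{theorem}

\subsection{Sampling every cell}

Write $L^k_T$ for the branch lengths when all $N_T$ cells are sampled. Let $(\eta_u)_{u\ge0}$ be the nearest neighbor voter model on $\Z^d$ in which each site is updated at rate $\beta$, started from $\eta_0=\{0\}$. Let
$$\ell(m)=\frac{1}{\gamma_d\beta}\quad\text{if }d\ge3,\qquad\qquad\ell(m)=\frac{\log m}{\pi\beta}\quad\text{if }d=2.$$
For $x>0$, we read $e^{-x/(\theta A)}$ as $0$ when $\theta=0$ and as $1$ when $\theta=\infty$.

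\begin{theorem}\label{thmall}
Let $d\ge2$.
\begin{enumerate}
\item For each fixed $k\ge1$, we have $L^k_T/N_T\toP\int_0^\infty\P(\#\eta_u=k)\,du<\infty$.
\item Suppose $m=m_T\to\infty$ and $T/(m\ell(m))\to\theta\in[0,\infty]$. Then for $0<a<b<\infty$,
$$\frac{1}{N_T\ell(m)}\sum_{am\le k\le bm}L^k_T\toP\int_a^b\E\big[e^{-x/(\theta A)}\big]\frac{dx}{x}.$$
If $\theta<\infty$, this also holds for $b=\infty$.
\item For $0<b<\infty$,
$$\frac{1}{TN_T}\sum_{k\le bT/\ell(T)}kL^k_T\toP\E\big[A(1-e^{-b/A})\big].$$
\end{enumerate}
\end{theorem}

\begin{remark}
Let $d\ge3$ and $G=\R^d$. Part 2 says that the $1/k$ law holds until $k$ is of order $T$, where it is cut off. Part 3 shows that the spectrum has a second component. We have $\sum_kkL^k_T=TN_T$, while the limit in part 3 tends to $\E[A]=1/(d+1)$ as $b\to\infty$. So on average a fraction $d/(d+1)$ of the mutations in a cell have many more than $T$ carriers, although by part 2 there are only $o(N_T)$ such mutations in all. We do not determine the shape of this second component, which is expected to involve KPZ exponents. For the same reason, when $\theta=0$ our theorems give only upper bounds on the branch lengths.
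\end{remark}

Mutations are sometimes modeled as occurring only at cell divisions. The relevant quantity is then the number $B^k_{n,T}$ of births at which the newborn cell has exactly $k$ sampled descendants, counting the cell itself. Define $B^k_T$ in the same way when every cell is sampled.

\begin{theorem}\label{thmbirth}
Theorems \ref{thm3}, \ref{thm2}, and \ref{thmall} remain true with $B^k_{n,T}/\beta$ and $B^k_T/\beta$ in place of $L^k_{n,T}$ and $L^k_T$.
\end{theorem}

\subsection{Organization of the paper}

Away from vacant sites, the descendants of a cell evolve as a voter model. In Section \ref{sec:construction} we use this fact to approximate the branch lengths, and in Section \ref{sec:lln} we prove a law of large numbers for the approximation. This part rests on the voter model asymptotics of Sawyer \cite{sawyer} and Bramson and Griffeath \cite{bg3}. Bramson, Cox, and Durrett \cite{bcd} used the same asymptotics to study species abundances in the stationary planar voter model with mutation.

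The main difficulty is the boundary. A typical ancestral line spends a positive fraction of its time there. The boundary has of order $T^{d-1}$ cells, so the lines that follow it could have total length of order $T^d$, which for $d\ge3$ is the order of the main term. In Section \ref{sec:error} we show that their length is $o(T^d)$. This is analogous to results on the scarcity of long geodesics in first passage percolation \cite{ahh,bdh,dep}, which we do not use. Our proof combines counting with a local modification, an idea that goes back to Burton and Keane \cite{bk}. It needs neither planarity nor any regularity of the limit shape. The theorems are proved in Section \ref{sec:proofs}.

\section{The graphical construction and the voter model}\label{sec:construction}

We write $|x|$ for the supremum norm, and $\Lambda(x,R)=\{y\in\Z^d:|y-x|\le R\}$. Positive constants $c$ and $C$ may change from line to line. They may depend on $d,\lambda,\mu,\beta,G$ and on the fixed parameters $k,a,b$ in the theorems. Any other dependence is shown by a subscript.

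\subsection{The graphical construction}

For each ordered pair $(x,y)$ of neighbors, draw growth, death, and replacement arrows from $x$ to $y$ at the times of independent Poisson processes with rates $\lambda/(2d)$, $\mu/(2d)$, and $\beta/(2d)$. An arrow causes the corresponding transition if that transition is allowed, and otherwise does nothing. Let $\F_t$ be generated by the arrows up to time $t$, and let $\cH$ be generated by all growth and death arrows. The process $(\xi_t)$ is $\cH$-measurable, so it is independent of the replacement arrows. It is also monotone in its initial state, because a growth arrow sets the occupancy of $y$ to the maximum of the occupancies of $x$ and $y$, and a death arrow sets it to the minimum.

A \emph{chain} is a sequence of arrows of any types, at increasing times, each starting at the site where the previous one ends. Let $q=\lambda+\mu+\beta$. In a time interval of length $u$, the expected number of chains of $j$ arrows that start at a given site is
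\begin{equation}\label{chains}
(qu)^j/j!,
\end{equation}
and the same is true of chains that end at a given site. In particular, $H_T=\max\{|x|:x\in\xi_s,\ s\le T\}$ satisfies
\begin{equation}\label{radius}
\E[(H_T+1)^j]\le C_jT^j\qquad\text{for }T\ge1,\ j\ge1.
\end{equation}

For $x\in\xi_s$, the \emph{family} of $(x,s)$ consists of the cell at $x$ at time $s$, its children born after time $s$, and all their descendants. For $t\ge s$, let $\zeta^{x,s}_t$ be the set of sites held by this family at time $t$. For fixed $s$ and $t$, these sets are disjoint and their union is $\xi_t$. The family of a set of cells is the union of their families. We say that a family is \emph{exposed} at time $t$ if one of its cells has a vacant nearest neighbor at that time.

For any $x\in\Z^d$, define $\eta^{x,s}_t$ as follows. Start from $\eta^{x,s}_s=\{x\}$. At each replacement arrow from $y$ to $z$, whether or not these sites are occupied, put $z$ in the set if $y$ is in the set, and remove $z$ otherwise. Then $(\eta^{x,s}_{s+u}-x)_{u\ge0}$ has the law of $(\eta_u)_{u\ge0}$ and is independent of the $\sigma$-field generated by $\F_s$ and $\cH$. While a family is not exposed, it changes by exactly this rule. Therefore
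\begin{equation}\label{agree}
\zeta^{x,s}_t=\eta^{x,s}_t\quad\text{if the family of $(x,s)$ is not exposed at any time in $[s,t)$.}
\end{equation}

\subsection{Facts about the voter model}

Let $p(u)=\P(\eta_u\ne\emptyset)$, which is continuous and nonincreasing. Bramson and Griffeath \cite{bg3}, building on Sawyer \cite{sawyer}, proved that for $d\ge2$ and $x>0$, as $u\to\infty$,
\begin{equation}\label{yaglom}
p(u)\sim\frac{\ell(u)}{u},\qquad\qquad\P\big(p(u)\#\eta_u>x\,\big|\,\eta_u\ne\emptyset\big)\to e^{-x}.
\end{equation}
Following the replacement arrows backwards in time gives coalescing random walks. Hence $\P(z\in\eta_u)=\P(W_u=z)$, where $W$ is a simple random walk from $0$ with jump rate $\beta$, and so $\E[\#\eta_u]=1$. The negative correlation inequality for coalescing random walks, due to Arratia \cite{arratia}, gives
\begin{equation}\label{negcor}
\P\big(\eta^{x,s}_{s+u}\ne\emptyset,\ \eta^{x',s}_{s+u}\ne\emptyset\big)\le p(u)^2\qquad\text{for }x\ne x'.
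\end{equation}

\begin{lemma}\label{lem:range}
For $u>0$ and integers $R\ge1$,
$$\P\big(\eta_t\not\subseteq\Lambda(0,R)\text{ for some }t\le u\big)\le Cu\exp\big(-c\min\{R,R^2/u\}\big).$$
\end{lemma}

\begin{proof}
The event requires a replacement arrow from a site $z\in\eta_t$ with $|z|\ge R$, at some time $t\le u$. The expected number of such arrows is $\beta\int_0^u\P(|W_t|\ge R)\,dt$. The result follows from Chernoff's bound for $W_t$.
\end{proof}

\begin{lemma}\label{lem:occupation}
If $j,w>0$ satisfy $jp(w)\le1/2$, then for all $U\ge0$,
$$\int_U^\infty\P(0<\#\eta_u\le j)\,du\le2wp(U).$$
\end{lemma}

\begin{proof}
Let $\sigma_1$ be the first time $u\ge U$ at which $0<\#\eta_u\le j$, and let $\sigma_{i+1}$ be the first such time $u\ge\sigma_i+w$. A voter model started from a set is the union of the voter models started from its points, so from at most $j$ points it survives for time $w$ with probability at most $1/2$. Thus $\P(\sigma_i<\infty)\le2^{1-i}p(U)$. The times in question are covered by the intervals $[\sigma_i,\sigma_i+w)$.
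\end{proof}

\subsection{Approximating the branch lengths}\label{sec:approx}

From now on, we assume either that $n=o(T^d)$ or that every cell of $\xi_T\cap TG$ is sampled. Give the sites of $\Z^d$ independent uniform labels in $(0,1)$, independent of the arrows. Let the sample $S$ consist of the required number of sites of $\xi_T\cap TG$ with the smallest labels. Let $y_T=\#S/N_T$, with $y_T=1$ if $N_T=0$, and note that $y_T$ is $\cH$-measurable. Let $S'$ be the set of all sites in $TG$, occupied or not, whose label is at most $y_T$.

Let $f=f_T:\{0,1,\dots\}\to[0,1]$ satisfy $f(0)=0$. Define
$$L_T(f)=\int_0^T\sum_{x\in\xi_s}f\big(\#(\zeta^{x,s}_T\cap S)\big)\,ds,\qquad\widetilde L_T(f)=\int_0^T\sum_{x\in\xi_s}f\big(\#(\eta^{x,s}_T\cap S')\big)\,ds.$$
Then $L_T(f)$ equals $\sum_kf(k)L^k_{n,T}$ or $\sum_kf(k)L^k_T$, according to the sampling scheme. Let
$$\Delta_T=\int_0^T\#\{x\in\xi_s:\zeta^{x,s}_T\ne\eta^{x,s}_T\}\,ds.$$
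For fixed $s$, the sets $\zeta^{x,s}_T$ are disjoint subsets of $\xi_T$. Replacing first $S$ by $S'$ and then $\zeta$ by $\eta$ gives
$$|L_T(f)-\widetilde L_T(f)|\le T\,\#\big(S\triangle(S'\cap\xi_T)\big)+\Delta_T.$$
If every cell is sampled, then $S=S'\cap\xi_T$. Otherwise one of these two sets contains the other, and given $\cH$, the size of the second is binomial with mean $\#S\le n$. The first term on the right then has mean at most $T\sqrt n=o(T^d)$. In both cases,
\begin{equation}\label{compare}
\E\big[|L_T(f)-\widetilde L_T(f)|\big]\le\E[\Delta_T]+o(T^d).
\end{equation}

\section{Law of large numbers for the approximate branch lengths}\label{sec:lln}

In this section we condition on $\cH$. We fix a realization of $(\xi_t)$ that satisfies \eqref{shape}, so that $\xi_s$, $N_T$, and $y_T$ are deterministic. Let
$$h_T(a)=\frac{\#(\xi_{(1-a)T}\cap TG)}{N_T}\quad\text{for }0\le a\le1,\qquad h_T(a)=0\quad\text{for }a>1.$$
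By \eqref{shape}, for each $\epsilon>0$ and all large $T$, the set $\xi_s$ lies between the lattice balls $\{\|x\|\le s-\epsilon T\}$ and $\{\|x\|\le s+\epsilon T\}$ for every $s\le T$. Since $A$ has a continuous distribution, counting lattice points gives
\begin{equation}\label{hT}
\lim_{T\to\infty}\sup_{a\ge0}|h_T(a)-\P(A>a)|=0.
\end{equation}
Let $\phi_T(j)$ be the mean of $f$ under the binomial distribution with parameters $j$ and $y_T$, and define
$$I_T=\int_0^Th_T(u/T)\,\E[\phi_T(\#\eta_u)]\,du.$$

\subsection{Moment computations}

\begin{proposition}\label{prop:lln}
We have $\E[|\widetilde L_T(f)-N_TI_T|]=o(T^d)$.
\end{proposition}

\begin{proof}
Take $T$ large enough that $\xi_s\subseteq2TD$ for all $s\le T$. Let $R=\lceil T^{2/3}\rceil$. Fix $s\le T$ and let $u=T-s$. Let $Y_x=f(\#(\eta^{x,s}_T\cap S'))$ if $\eta^{x,s}_t\subseteq\Lambda(x,R)$ for all $t\in[s,T]$, and let $Y_x=0$ otherwise. By Lemma \ref{lem:range}, the second case has probability at most $\epsilon_T=CT\exp(-cT^{1/3})$.

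The variable $Y_x$ is determined by the labels in $\Lambda(x,R)$ and the replacement arrows with an endpoint in $\Lambda(x,R)$. So $Y_x$ and $Y_{x'}$ are independent when $|x-x'|>2R+1$. Also $0\le Y_x\le\1\{\eta^{x,s}_T\ne\emptyset\}$. By \eqref{negcor},
$$\Var\Big(\sum_{x\in\xi_s}Y_x\Big)\le CT^d\big(p(u)+R^dp(u)^2\big).$$

We next compare $\E[Y_x]$ with $\1\{x\in TG\}\E[\phi_T(\#\eta_u)]$. If $\Lambda(x,R)\subseteq TG$, they differ by at most $\epsilon_T$. If $\Lambda(x,R)$ is disjoint from $TG$, both are zero. Because $G$ is convex, at most $CRT^{d-1}$ sites of $2TD$ remain, and for these both quantities lie in $[0,p(u)]$. Summing over $x\in\xi_s$ and integrating over $s$, we get
$$\E[|\widetilde L_T(f)-N_TI_T|]\le CT^{d+1}\epsilon_T+CT^{d/2}\int_0^T\sqrt{p(u)}\,du+C\big((TR)^{d/2}+RT^{d-1}\big)\int_0^Tp(u)\,du.$$
By \eqref{yaglom}, the two integrals are $O(\sqrt{T\log T})$ and $O(\log^2T)$. As $d\ge2$, each term is $o(T^d)$.
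\end{proof}

\subsection{Evaluation of the integral}

\begin{lemma}\label{lem:integral}
Suppose $m=m_T\to\infty$ and $T/(m\ell(m))\to\theta\in[0,\infty]$. Suppose there is a function $\phi$ such that:
\begin{enumerate}
\item For all but finitely many $x>0$, we have $\phi_T(j_T)\to\phi(x)$ whenever $j_T/m\to x$.
\item We have $\phi_T(j)\le Cj/m$ for all $j\ge0$.
\item Either $\theta<\infty$, or $\phi_T(j)\le C(m/j)^3$ for all $j\ge1$.
\end{enumerate}
Then
$$\lim_{T\to\infty}\frac{I_T}{\ell(m)}=\int_0^\infty\phi(x)\,\E\big[e^{-x/(\theta A)}\big]\frac{dx}{x}.$$
\end{lemma}

\begin{proof}
Choose $w=w_T$ with $p(w)=1/m$. By \eqref{yaglom}, we have $w\sim m\ell(m)$, so $T/w\to\theta$, and $mp(wr)\to1/r$ for each $r>0$. Substituting $u=wr$ gives
\begin{equation}\label{subst}
\frac mwI_T=\int_0^\infty h_T(wr/T)\,m\E[\phi_T(\#\eta_{wr})]\,dr.
\end{equation}
By \eqref{yaglom}, conditional on $\eta_{wr}\ne\emptyset$, the ratio $\#\eta_{wr}/m$ converges in distribution to an exponential variable with mean $r$. Using the first assumption and \eqref{hT}, we see that the integrand in \eqref{subst} converges for each $r>0$ to
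\begin{equation}\label{integrand}
\P(\theta A>r)\int_0^\infty\phi(x)r^{-2}e^{-x/r}\,dx.
\end{equation}
By the second assumption and $\E[\#\eta_u]=1$, the integrand is bounded uniformly for large $T$. We can therefore pass to the limit on any bounded interval $[0,M]$. When $\theta<\infty$ this is enough, because the integrand vanishes for $r>T/w$.

Suppose $\theta=\infty$. The third assumption and $\phi_T\le1$ give $\phi_T(j)\le C\sum_{i\ge0}8^{-i}\1\{0<j\le2^im\}$. For large $u$ we have $p(4u)\le p(u)/2$. Hence for large $T$, we have $2^im\,p(4^{i+1}w)\le1/2$ for all $i\ge0$. By Lemma \ref{lem:occupation}, the part of \eqref{subst} with $r>M$ is at most
$$\frac{Cm}{w}\sum_{i\ge0}8^{-i}\cdot4^{i+1}w\,p(Mw)\le Cm\,p(Mw),$$
which tends to $C/M$. So in all cases \eqref{subst} converges to the integral of \eqref{integrand} over $r>0$. The result follows from Fubini's theorem and the identity $\int_0^{\theta A}r^{-2}e^{-x/r}\,dr=x^{-1}e^{-x/(\theta A)}$.
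\end{proof}

\section{Error bounds}\label{sec:error}

In this section we do not condition on $\cH$ or on survival. Our goal is the following result.

\begin{proposition}\label{prop:error}
We have $\E[\Delta_T]=o(T^d)$.
\end{proposition}

The \emph{depth} of a cell $x\in\xi_s$ is $\rho_s(x)=\min\{|y-x|:y\notin\xi_s\}\ge1$. We first count the cells of small depth, and show that the family of a cell of large depth is rarely exposed. We then show that a family with few cells near the boundary has a chance of losing all of them to nearby competitors. There is room at the boundary for only a few families that avoid this risk, so most families eventually lose contact with the boundary.

\subsection{The size of the boundary layer}

Call a box \emph{mixed} at time $s$ if it contains both an occupied site and a vacant site.

\begin{lemma}\label{lem:layer}
For $T\ge1$ and integers $R\ge1$,
\begin{align}
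\E\int_0^T\#\{z\in\Z^d:\Lambda(z,R)\text{ is mixed at time }s\}\,ds&\le CR(T+R)^d,\label{mixed}\\
\E\int_0^T\#\{x\in\xi_s:\rho_s(x)\le R\}\,ds&\le CRT^d,\label{shallow}\\
\E\int_0^T\sum_{x\in\xi_s}\rho_s(x)^{-4/3}\1\{\rho_s(x)>R\}\,ds&\le CR^{-1/3}T^d.\label{deep}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{shape}, there are constants $c_0,C_0>0$, not depending on $R$, such that with probability at least $c_0$ we have $\Lambda(0,2R)\subseteq\xi_u$ for all $u\ge C_0R$. Fix $z$. Let $\sigma_1$ be the first time at which $\Lambda(z,R)$ is mixed, and let $\sigma_{i+1}$ be the first such time in $[\sigma_i+C_0R,\infty)$. At time $\sigma_i$ the box contains an occupied site $x$, and $\Lambda(z,R)\subseteq\Lambda(x,2R)$. By monotonicity, $\xi$ contains the process restarted from $\{x\}$ at that time. The strong Markov property then gives $\P(\sigma_i\le T)\le(1-c_0)^{i-1}\P(\sigma_1\le T)$. So the expected time in $[0,T]$ for which the box is mixed is at most $(C_0R/c_0)\P(\sigma_1\le T)$. If $\sigma_1\le T$, then $|z|\le H_T+R$. Summing over $z$ and using \eqref{radius} proves \eqref{mixed}.

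If $\rho_s(x)\le R$, then $\Lambda(x,R)$ is mixed, so \eqref{shallow} follows when $R\le T$. When $R>T$, it follows from $\E\int_0^T\#\xi_s\,ds\le CT^{d+1}$. To get \eqref{deep}, split the cells according to $2^iR<\rho_s(x)\le2^{i+1}R$ and apply \eqref{shallow} for each $i\ge0$.
\end{proof}

Let $g(s)=\E[\sum_{x\in\xi_s}\rho_s(x)^{-4/3}]$.

\begin{lemma}\label{lem:g}
For $T\ge1$ we have $\int_0^Tg(s)\,ds\le CT^d$. For each fixed $u\ge0$,
$$\int_0^Tg(s)\,p\big((T-s-u)^+\big)\,ds=o(T^d).$$
\end{lemma}

\begin{proof}
The first claim follows from \eqref{shallow} and \eqref{deep} with $R=1$. By \eqref{shape}, on survival, for each $\epsilon\in(0,1)$ and all large $s$, all but $C\epsilon s^d$ cells have depth at least $c\epsilon s$. Thus $s^{-d}\sum_{x\in\xi_s}\rho_s(x)^{-4/3}\to0$ almost surely, the claim being trivial on extinction. For $s\ge1$ these variables are bounded in $L^2$ by \eqref{radius}, so $g(s)=o(s^d)$. Now fix $w>0$. The integral over $s>T-u-w$ is $o(T^d)$, and the remaining integral is at most $Cp(w)T^d$. Let $w\to\infty$.
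\end{proof}

\subsection{Cells far from the boundary}

\begin{lemma}\label{lem:risk}
On the event $\{x\in\xi_s\}$,
$$\P\big(\text{the family of $(x,s)$ is ever exposed}\,\big|\,\F_s\big)\le C\rho_s(x)^{-4/3}.$$
\end{lemma}

\begin{proof}
Write $\rho=\rho_s(x)$. We may assume $\rho\ge4$. Let $\kappa=\max\{\mu/\lambda,1/2\}<1$, and for $t\ge s$ let
$$Q_t=\sum_{y\notin\xi_t}\kappa^{|y-x|}.$$
Each pair of neighbors $y\notin\xi_t$ and $z\in\xi_t$ contributes $(\mu\kappa^{|z-x|}-\lambda\kappa^{|y-x|})/(2d)\le0$ to the drift of $Q_t$. Hence $Q$ is a bounded nonnegative supermartingale, and $Q_s\le C\rho^{d-1}\kappa^\rho$. If a site of $\Lambda(x,\rho/2)$ is vacant at time $t$, then $Q_t\ge\kappa^{\rho/2}$. By the maximal inequality, the probability that this happens for some $t\ge s$ is at most $C\rho^{d-1}\kappa^{\rho/2}$.

Suppose that it never happens, and that the family is exposed. By \eqref{agree}, at the first time $t$ of exposure, $\eta^{x,s}_t$ contains a site at distance more than $\rho/2-1\ge\rho/4$ from $x$. So this voter model either survives for time $\rho^{3/2}$ or leaves $\Lambda(x,\lfloor\rho/4\rfloor)$ within that time. By Lemma \ref{lem:range} and \eqref{yaglom}, the probability of this is at most
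$$p(\rho^{3/2})+C\rho^{3/2}e^{-c\sqrt\rho}\le C\rho^{-4/3},$$
which completes the proof.
\end{proof}

We also need a cruder estimate over bounded time intervals.

\begin{lemma}\label{lem:short}
Fix $u\ge1$. Let $x\in\xi_s$ and $\rho=\rho_s(x)$. Let $X$ be the number of sites, including $x$, that can be reached from $x$ by a chain in $(s,s+u]$. Let $J$ be the event that some chain of $\lceil\rho/4\rceil$ arrows in $(s,s+u]$ starts or ends in $\Lambda(x,\rho)$. Then
$$\E[X\mid\F_s]\le C_u,\qquad\E[X\1_J\mid\F_s]\le C_u\rho^{-4/3}.$$
On $J^c$, every cell in the family of $(x,s)$ has depth more than $\rho/2$ throughout $[s,s+u]$.
\end{lemma}

\begin{proof}
If the longest chain from $x$ has $j$ arrows, then $X\le(2j+1)^d$. So \eqref{chains} gives $\E[X^2\mid\F_s]\le C_u$. It also gives $\P(J\mid\F_s)\le2(2\rho+1)^d(qu)^{\lceil\rho/4\rceil}/\lceil\rho/4\rceil!\le C_u\rho^{-8/3}$. The two bounds follow from the Cauchy--Schwarz inequality.

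Every member of the family is reached from $x$ by a chain, possibly empty. On $J^c$, it therefore lies at distance less than $\rho/4$ from $x$. Every vacant site is reached by a chain of death arrows, possibly empty, from a site that was vacant at time $s$. On $J^c$, it therefore lies at distance more than $3\rho/4$ from $x$.
\end{proof}

\subsection{Removing a family from the boundary}

Fix an integer $R\ge1$. Call a cell \emph{shallow} if its depth is at most $R$, and \emph{deep} otherwise. For $\Gamma\subseteq\xi_t$, let
$$\Phi_t(\Gamma)=\sum_{z\in\Gamma}\rho_t(z)^{-4/3}\1\{\rho_t(z)>R\}.$$
We call $\Gamma$ \emph{vulnerable} at time $t$ if it has at most $R^2$ shallow cells, and each of them is within distance $3R$ of a cell of $\xi_t\setminus\Gamma$. The next lemma is the place where we use the replacement of cells near the boundary.

\begin{lemma}\label{lem:kill}
There are constants $\delta_R>0$ and $C_1$, where $C_1$ does not depend on $R$, with the following property. If $\Gamma$ is $\F_t$-measurable and vulnerable at time $t$, then there is an event $K\in\F_{t+1}$ such that $\P(K\mid\F_t)\ge\delta_R$ and
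$$\P\big(\text{the family of $\Gamma$ is exposed at some time in }[t+1,\infty)\,\big|\,\F_t,K\big)\le C_1\Phi_t(\Gamma).$$
\end{lemma}

\begin{proof}
Condition on $\F_t$. For each shallow cell of $\Gamma$, choose by a fixed rule a lattice path of at most $3dR$ steps that starts at a cell of $\xi_t\setminus\Gamma$ and ends at the shallow cell. List the directed edges of the first path in order, then those of the second path, and so on. This list has at most $3dR^3$ entries. Let $V$ be the set of sites on the paths.

Let $K$ be the event that the arrows in $(t,t+1]$ with an endpoint in $V$ are exactly one arrow for each entry of the list, in the listed order. We require each to be a growth arrow if it points to a site that is vacant at that moment, and a replacement arrow otherwise. No other arrows touch $V$, so these types are determined by $\xi_t$. The total rate of arrows touching $V$ is at most $2q\,\#V$, and each prescribed arrow has rate at least $\min\{\lambda,\beta\}/(2d)>0$. Hence $\P(K\mid\F_t)\ge\delta_R$ for some $\delta_R>0$.

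On $K$, induction along the list shows that each prescribed arrow starts at a cell outside the family of $\Gamma$ and places a child of that cell at the next site. So the prescribed arrows create no vacant sites and no members of the family of $\Gamma$. The cells of $\Gamma\cap V$, which include all shallow cells of $\Gamma$, die without giving birth.

Conditional on $K$, the arrows that do not touch $V$ keep their original law, and only these arrows spread vacancy or the family of $\Gamma$ during $(t,t+1]$. The proof of Lemma \ref{lem:short} with $u=1$ therefore applies to each $x\in\Gamma\setminus V$, with $X$ and $J$ defined by chains of these arrows only. It gives
$$\E\Big[\sum_{z\in\zeta^{x,t}_{t+1}}\rho_{t+1}(z)^{-4/3}\,\Big|\,\F_t,K\Big]\le\E\big[X(\rho_t(x)/2)^{-4/3}+X\1_J\,\big|\,\F_t,K\big]\le C\rho_t(x)^{-4/3},$$
where $C$ does not depend on $R$. Every $x\in\Gamma\setminus V$ is deep, so these bounds sum to at most $C\Phi_t(\Gamma)$. The result follows by applying Lemma \ref{lem:risk} at time $t+1$ to each member of the family.
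\end{proof}

We increase $C_1$, if necessary, so that it is at least the constant in Lemma \ref{lem:risk}.

\subsection{Few families stay at the boundary}

Let $E^u_{x,s}$ be the event that $x\in\xi_s$ and the family of $(x,s)$ is exposed at some time in $[s+u,\infty)$. Let $\chi_u(s)=\sum_x\P(E^u_{x,s})$, which is at most $\E[\#\xi_s]<\infty$.

\begin{proposition}\label{prop:surf}
For every $\epsilon>0$, there is a positive integer $u$ such that
$$\limsup_{T\to\infty}\frac{1}{T^d}\int_0^T\chi_u(s)\,ds\le\epsilon.$$
\end{proposition}

\begin{proof}
Fix $R$, an integer $u\ge2R^2/\delta_R$, and $s\ge0$. Define
$$\pi_j(x)=\P(E^u_{x,s}\mid\F_{s+j}),\qquad v_j(x)=\E\big[(\pi_{j+1}(x)-\pi_j(x))^2\,\big|\,\F_{s+j}\big].$$
Since $(\pi_j(x))_{j\ge0}$ is a martingale with values in $[0,1]$,
\begin{equation}\label{qv}
\sum_x\sum_{j=0}^{u-1}\E[v_j(x)]\le\sum_x\E[\pi_u(x)^2]\le\chi_u(s).
\end{equation}
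Fix $j\in\{0,\dots,u-1\}$ and let $t=s+j$. For $x\in\xi_s$, let $\Gamma_x=\zeta^{x,s}_t$, and let $n_x$ be the number of shallow cells in $\Gamma_x$ at time $t$. We bound $\pi_j(x)$ in four cases.
\begin{enumerate}
\item Suppose $n_x=0$. Then $\pi_j(x)\le C_1\Phi_t(\Gamma_x)$ by Lemma \ref{lem:risk}.

\item Suppose $n_x>R^2$. Then $\pi_j(x)\le1\le n_x/R^2$.

\item Suppose $1\le n_x\le R^2$ and $\Gamma_x$ is not vulnerable. Then $\Gamma_x$ has a shallow cell $z$ such that all cells in $\Lambda(z,3R)$ belong to $\Gamma_x$. For every $z'\in\Lambda(z,R)$, the box $\Lambda(z',2R)$ is mixed, and all of its cells belong to $\Gamma_x$. The sets $\Gamma_x$ are disjoint, so different $x$ give disjoint sets of such $z'$. The number of $x$ in this case is therefore at most $R^{-d}\#\{z':\Lambda(z',2R)\text{ is mixed at time }t\}$. For these $x$ we use $\pi_j(x)\le1$.

\item Suppose $n_x\ge1$ and $\Gamma_x$ is vulnerable. Take $K$ from Lemma \ref{lem:kill}. Because $t+1\le s+u$, we have $\E[\pi_{j+1}(x)\mid\F_t,K]\le C_1\Phi_t(\Gamma_x)$. Jensen's inequality on $K$ gives
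$$v_j(x)\ge\delta_R\big((\pi_j(x)-C_1\Phi_t(\Gamma_x))^+\big)^2.$$
Using $\sqrt r\le R^{-2}+R^2r$ for $r\ge0$, and $n_x\ge1$, we get
$$\pi_j(x)\le C_1\Phi_t(\Gamma_x)+\frac{n_x}{R^2}+\frac{R^2}{\delta_R}v_j(x).$$
\end{enumerate}
Define
$$\Theta_t=C_1\Phi_t(\xi_t)+\frac{\#\{z\in\xi_t:\rho_t(z)\le R\}}{R^2}+\frac{\#\{z:\Lambda(z,2R)\text{ is mixed at time }t\}}{R^d}.$$
The sets $\Gamma_x$ are disjoint subsets of $\xi_t$, and $\pi_j(x)=0$ for $x\notin\xi_s$. Adding the four bounds gives
$$\sum_x\pi_j(x)\le\Theta_{s+j}+\frac{R^2}{\delta_R}\sum_xv_j(x).$$
The left-hand side has mean $\chi_u(s)$ for every $j$. Taking expectations, averaging over $j$, and using \eqref{qv}, we obtain
$$\chi_u(s)\le\frac1u\sum_{j=0}^{u-1}\E[\Theta_{s+j}]+\frac{R^2}{\delta_Ru}\chi_u(s).$$
The last term is at most $\chi_u(s)/2$ by the choice of $u$. Integrating over $s$ and applying Lemma \ref{lem:layer} gives
$$\int_0^T\chi_u(s)\,ds\le2\int_0^{T+u}\E[\Theta_t]\,dt\le C\big(R^{-1/3}+R^{-1}+R^{1-d}\big)(T+u+R)^d,$$
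where $C$ does not depend on $R$ or $u$. Since $d\ge2$, the result follows by taking $R$ large.
\end{proof}

\subsection{Proof of Proposition \ref{prop:error}}

\begin{proof}
Fix $\epsilon>0$ and take $u$ from Proposition \ref{prop:surf}. Let $s\le T$ and $x\in\xi_s$, and let $\rho$, $X$, and $J$ be as in Lemma \ref{lem:short}. Let $O\in\F_{s+u}$ be the event that the family of $(x,s)$ is exposed at some time in $[s,s+u]$. If $\rho\ge2$, then $O\subseteq J$. So for every $\rho\ge1$, Lemma \ref{lem:short} gives
\begin{equation}\label{early}
\P(O\mid\F_s)\le\E[X\1_O\mid\F_s]\le C_u\rho^{-4/3}.
\end{equation}

Suppose that $\zeta^{x,s}_T\ne\eta^{x,s}_T$ and that $E^u_{x,s}$ does not occur. By \eqref{agree}, the event $O$ occurs. If $s+u\le T$, then both sets follow the voter rule after time $s+u$, and at least one of them is nonempty at time $T$. In that case $\eta^{z,s+u}_T\ne\emptyset$ for some $z\in\zeta^{x,s}_{s+u}\cup\eta^{x,s}_{s+u}$. There are at most $X$ such sites $z$, so given $\F_{s+u}$ this has probability at most $Xp(T-s-u)$. Whether or not $s+u\le T$, it follows from \eqref{early} that
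$$\P\big(\{\zeta^{x,s}_T\ne\eta^{x,s}_T\}\setminus E^u_{x,s}\,\big|\,\F_s\big)\le C_u\rho^{-4/3}p\big((T-s-u)^+\big).$$
Summing over $x$ and integrating over $s$, we get
$$\E[\Delta_T]\le\int_0^T\chi_u(s)\,ds+C_u\int_0^Tg(s)\,p\big((T-s-u)^+\big)\,ds.$$
By Proposition \ref{prop:surf} and Lemma \ref{lem:g}, we have $\limsup_{T\to\infty}T^{-d}\E[\Delta_T]\le\epsilon$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Survival has positive probability, and $N_T\sim vT^d$ on survival. So \eqref{compare} and Proposition \ref{prop:error} give $(L_T(f)-\widetilde L_T(f))/N_T\toP0$. Proposition \ref{prop:lln} shows that $\widetilde L_T(f)/N_T-I_T\to0$ in probability given $\cH$, for almost every surviving realization. Averaging over $\cH$, we get
\begin{equation}\label{master}
\frac{L_T(f)}{N_T}-I_T\toP0.
\end{equation}
Suppose that $m$ is $\cH$-measurable and that the assumptions of Lemma \ref{lem:integral} hold almost surely on survival. Since $\ell(m)$ is bounded away from zero for large $m$, we then have
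\begin{equation}\label{master2}
\frac{L_T(f)}{N_T\ell(m)}\toP\int_0^\infty\phi(x)\,\E\big[e^{-x/(\theta A)}\big]\frac{dx}{x}.
\end{equation}

\subsection{Proof of Theorems \ref{thm3} and \ref{thm2}}

\begin{proof}
Take $m=1/y_T$, so that $m\sim vT^d/n\to\infty$ on survival. When $d=2$, we have $\ell(m)\sim\log(T^2/n)/(\pi\beta)$. In both theorems, the hypothesis gives $T/(m\ell(m))\to\theta$. Let $f(j)=\1\{j=k\}$, so that
$$\phi_T(j)=\binom jkm^{-k}(1-1/m)^{j-k}.$$
The first assumption of Lemma \ref{lem:integral} holds with $\phi(x)=x^ke^{-x}/k!$. The second holds by Markov's inequality, and the third because $\phi_T(j)\le e^k(j/m)^ke^{-j/m}$. The limit in \eqref{master2} is
$$\E\int_0^\infty\frac{x^{k-1}}{k!}e^{-x}e^{-x/(\theta A)}\,dx=\Psi_k(\theta).$$
For the total length when $\theta<\infty$, take $f(j)=\1\{j\ge1\}$. Then $\phi_T(j)=1-(1-1/m)^j\le j/m$ and $\phi(x)=1-e^{-x}$. By Frullani's integral, the limit in \eqref{master2} is $\E[\log(1+\theta A)]$.
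\end{proof}

\subsection{Proof of Theorem \ref{thmall}}

\begin{proof}
Here $y_T=1$, so $\phi_T=f$. For part 1, take $f(j)=\1\{j=k\}$. The function $u\mapsto\P(\#\eta_u=k)$ is integrable by Lemma \ref{lem:occupation}. By \eqref{hT}, the factor $h_T(u/T)$ is bounded and tends to $1$. The claim follows from \eqref{master} and dominated convergence.

For part 2, apply \eqref{master2} with $f(j)=\1\{am\le j\le bm\}$ and $\phi=\1_{[a,b]}$. The second assumption of Lemma \ref{lem:integral} holds because $a>0$, and the third holds if $b<\infty$ or $\theta<\infty$.

For part 3, let $m=T/\ell(T)$, so that $m\ell(m)\sim T$ and $\theta=1$. Apply \eqref{master2} with $f(j)=(j/(bm))\1\{j\le bm\}$ to get
$$\frac{1}{TN_T}\sum_{k\le bm}kL^k_T=\frac{bm\ell(m)}{T}\cdot\frac{L_T(f)}{N_T\ell(m)}\toP\int_0^b\E[e^{-x/A}]\,dx=\E\big[A(1-e^{-b/A})\big],$$
as claimed.
\end{proof}

\subsection{Proof of Theorem \ref{thmbirth}}

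\begin{proof}
Let $F(x,s)=f(\#(\zeta^{x,s}_T\cap S))$, and let $B_T(f)$ be the sum of $F(x,s)$ over all births, where $x$ is the site of the newborn cell and $s\le T$ is the time of birth. It suffices to show that $\E[|B_T(f)-\beta L_T(f)|]=o(T^d)$, because then \eqref{master} holds with $B_T(f)/\beta$ in place of $L_T(f)$.

First consider births by replacement. Given $\cH$ and $S$, these occur at $x\in\xi_s$ as a Poisson process with rate $\beta b_s(x)$, where $b_s(x)$ is the fraction of neighbors of $x$ that are occupied. Also, $F(x,s)$ depends only on the replacement arrows after time $s$. Reversing time, we see that the sum of $F$ over these births, minus $\beta\int_0^T\sum_{x\in\xi_s}b_s(x)F(x,s)\,ds$, is the final value of a martingale started from zero. Its second moment is at most $\beta\E\int_0^T\#\xi_s\,ds=O(T^{d+1})=o(T^{2d})$.

If $b_s(x)<1$, then $\rho_s(x)=1$. If $F(x,s)\ne0$, then either $\eta^{x,s}_T\ne\emptyset$ or $\zeta^{x,s}_T\ne\eta^{x,s}_T$. So replacing $b_s(x)$ by $1$ causes an error with mean at most
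$$\beta\int_0^Tg(s)p(T-s)\,ds+\beta\E[\Delta_T],$$
which is $o(T^d)$ by Lemma \ref{lem:g} and Proposition \ref{prop:error}.

It remains to count births onto vacant sites with $F(x,s)\ne0$. Births onto vacant sites occur at mean rate at most $\lambda g(s)$. By Lemma \ref{lem:g}, their expected number is $O(T^d)$, and the expected number with $\eta^{x,s}_T\ne\emptyset$ is $o(T^d)$. Fix $\epsilon>0$. The expected number for which some arrow touches $x$ during $(s,s+\epsilon]$ is at most $C\epsilon T^d$. For any other such birth with $\zeta^{x,s}_T\ne\eta^{x,s}_T$, we have $s+\epsilon\le T$ and $\zeta^{x,s'}_T\ne\eta^{x,s'}_T$ for all $s'\in[s,s+\epsilon]$. The segments $\{x\}\times[s,s+\epsilon]$ are disjoint for different births of this kind, so there are at most $\Delta_T/\epsilon$ of them. The result follows from Proposition \ref{prop:error} by letting $T\to\infty$ and then $\epsilon\to0$.
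\end{proof}

\end{document}
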